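\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\La}{\Lambda}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\tmix}{T_{\rm mix}}

\begin{document}

\title[Biased plane partitions]{Spectral gap and linear mixing time of biased plane partitions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caputo, Martinelli and Toninelli proved that, for any non-zero bias $\alpha$, the single-flip dynamics of plane partitions has a spectral gap bounded away from zero, whatever the size $M$ and the boundary conditions, and mixes in time $O(M(\log M)^6)$. We give a short proof of both statements. It yields the explicit lower bound $(1-1/\cosh\alpha)^2$ for the gap, and the conjectured bound $O(M)$ for the mixing time.
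\end{abstract}

\maketitle

\section{Introduction, model and results}

A plane partition is a finite pile of unit cubes pushed into the corner of an octant. Equivalently, it is a finitely supported array of heights $\ell_{x,y}\in\Z_+=\{0,1,\dots\}$, indexed by $\Z_+^2$ and non-increasing in both indices. In the single-flip dynamics, cubes are added and removed one at a time inside a given region of linear size $M$. When the two kinds of move have the same rate the equilibrium is uniform and relaxation is slow: in a cubic box the mixing time is $M^{2+o(1)}$, as recently shown by Aggarwal and Toninelli \cite{AT}.

Here we consider the case where additions are slower than removals by a factor $q=e^{-2\alpha}<1$. For large $\alpha$, Greenberg, Pascoe and Randall \cite{GPR,GRS} obtained a uniform spectral gap and a mixing time $O(M)$ by path coupling in an exponential metric. Caputo, Martinelli and Toninelli \cite{CMT} covered every $\alpha>0$. They proved a uniform gap and the mixing time bound $O(M(\log M)^6)$, and recorded the conjecture that the logarithms can be dropped. Their gap estimate combines two nested block dynamics, a path coupling for each of them, equilibrium decay of correlations, and the earlier result for a single path \cite{CM}. Their mixing time estimate confines the surface between two moving barriers built from blocks of side $(\log M)^2$. We know of no other proof for all $\alpha>0$.

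Our proof has two steps. The first rests on an exact computation: if a height is distributed on $\{a,\dots,b\}$ with weights $q^z$, then the mean of $q^z$ is a \emph{linear} function of $q^a$ and $q^b$. It follows that resampling whole columns contracts an explicit weighted sum of the variables $q^{\ell_{x,y}}$, for every $q<1$, and this gives the gap. In the second step we apply the gap in octants that contain a bounded number of cubes. This gives a linear recursion for the probabilities that single cubes are present, and the recursion gives the mixing time.

Several ingredients are borrowed. The first step is a $q$-deformation of Wilson's analysis \cite{W} of the unbiased tower dynamics of Luby, Randall and Sinclair \cite{LRS}; see \cite{CMST} for a version with column updates. For a single path our variables reduce to the discrete Hopf--Cole transform of G\"artner \cite{G}, which gives the gap of the asymmetric exclusion process \cite{LP,LL} and corresponds to the metric of \cite{GPR}. From \cite{CMT} we take the plan of using monotonicity and the gap in small regions to make the volume small, and then using the gap once more. What we add is the contraction for any number of paths (Proposition \ref{p:column}) and the recursion that replaces the barriers (Proposition \ref{p:decay}).

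\subsection{The model}
Fix $\alpha>0$ and set
\[
q=e^{-2\alpha},\qquad p=\frac q{1+q},\qquad
\kappa=1-\frac{2e^{-\alpha}}{1+q}=1-\frac1{\cosh\alpha}>0 .
\]
We order $\Z^2$ and $\Z^3$ coordinatewise, and write $|\cdot|$ for the $\ell^1$ norm of a vector and for the cardinality of a set. A \emph{down-set} of an ordered set is a subset that contains, with each of its elements, all smaller ones.

Let $Y^-\subset Y^+$ be down-sets of $\Z^2$ such that $D=Y^+\setminus Y^-$ is finite, and let $k\geq1$. We call $\La=D\times\{1,\dots,k\}$ a \emph{prism}, and its elements \emph{cubes}. A prism is \emph{convex}: if $r\leq u\leq c$ and $r,c\in\La$, then $u\in\La$. A configuration is a non-increasing function
\[
\ell:\Z^2\to\{0,\dots,k\},\qquad \ell=k\ \text{ on }Y^-,\qquad \ell=0\ \text{ outside }Y^+ .
\]
We identify $\ell$ with $I=\{(v,z)\in\La: z\leq\ell_v\}$. The configurations are then exactly the down-sets of $\La$, ordered by inclusion. The equilibrium measure is $\mu(I)\propto q^{|I|}$.

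The single-flip dynamics $(I_t)_{t\geq0}$ is driven by independent Poisson clocks of rate $1$, one for each cube. When the clock of $c$ rings, we try to add $c$ with probability $p$ and to remove it with probability $1-p$. The attempt succeeds if the result is a down-set of $\La$. This chain is irreducible and reversible with respect to $\mu$.

\subsubsection{Ordered paths with a ceiling and a floor}\label{s:paths}
The results of \cite{CMT} are stated for paths $(\eta_s)_{0\leq s\leq n}$ with steps $\pm1$, $\eta_0=0$ and $\eta_n=h$. Given two such paths $\xi\geq\sigma$, a state is a $k$-tuple of paths with
$\xi\geq\eta^{(1)}\geq\dots\geq\eta^{(k)}\geq\sigma$,
and has weight $\exp(\alpha\sum_{j,s}\eta^{(j)}_s)$. Each variable $\eta^{(j)}_s$ is resampled at rate $1$ from its conditional law given the others.

This is the dynamics in a prism. To see it, extend all paths to $\Z$ by the same $\pm1$ steps and put
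\[
Y(\eta)=\{(x,y)\in\Z^2:\ x+y+\eta_{x-y}<0\}.
\]
The map $\eta\mapsto Y(\eta)$ is an order-reversing bijection from the paths between $\sigma$ and $\xi$ to the down-sets of $\Z^2$ between $Y^-:=Y(\xi)$ and $Y^+:=Y(\sigma)$. Lowering $\eta_s$ by $2$ adds one point on the diagonal $x-y=s$. Hence $\ell_v=|\{j: v\in Y(\eta^{(j)})\}|$ identifies the states with the configurations of the prism. Lowering one variable by $2$ adds one cube and multiplies the weight by $q$, so the measures and the rates agree. We note for later use that
\begin{equation}\label{e:size}
D\subset\{(x,y):\ 0<x-y<n,\ |x+y|\leq n\}.
\end{equation}

\subsection{Results}
The Dirichlet form of the dynamics is
\[
\cE(f)=p\sum_{I,c}\mu(I)\big(f(I\cup\{c\})-f(I)\big)^2,
\]
where $c$ runs over the cubes that can be added to $I$. The spectral gap is the infimum of $\cE(f)/\var_\mu(f)$ over non-constant $f$; it is $+\infty$ if there is only one configuration.

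\begin{Theorem}\label{t:gap}
For every $\alpha>0$ and every prism, and in particular for all $k,n,h$ and $\xi\geq\sigma$,
\[
\gap\geq\Big(1-\frac1{\cosh\alpha}\Big)^2 .
\]
\end{Theorem}

The mixing time $\tmix$ is the first time $t$ at which, for every initial configuration, the law of $I_t$ is within $1/(2e)$ of $\mu$ in total variation.

\begin{Theorem}\label{t:mix}
For every $\alpha>0$ there is $C(\alpha)<\infty$ such that, for all $k,n,h$ and $\xi\geq\sigma$,
\[
\tmix\leq C(\alpha)\,M,\qquad M=\max(n,k).
\]
\end{Theorem}

These statements contain the two main theorems of \cite{CMT}, and the order $M$ cannot be improved (Remark \ref{r:lower}). It is remarked in \cite{CMT} that the method there also allows a site-dependent bias. Our proof uses the fact that the bias is constant.

Section \ref{s:prel} collects some standard tools. Theorem \ref{t:gap} is proved in Section \ref{s:gap} and Theorem \ref{t:mix} in Section \ref{s:mix}. Beyond basic facts on finite reversible chains, the only result we quote is MacMahon's generating function, and it is needed only for Theorem \ref{t:mix}.

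\section{Preliminaries}\label{s:prel}

\subsection{Monotonicity}
Call a Markov chain on an ordered set \emph{monotone} if its trajectories from all initial states can be coupled so that the order is preserved at all times. The following criterion is well known, see e.g.\ \cite{W}.

\begin{Lemma}\label{l:crit}
Let $\cL$ generate an irreducible, reversible, monotone chain on a finite ordered set with a least and a greatest element. Suppose that $\Phi$ is strictly increasing and $\cL\Phi+\kappa\Phi$ is non-increasing. Then the spectral gap of $\cL$ is at least $\kappa$.
\end{Lemma}

\begin{proof}
Let $X^-_t\leq X^+_t$ be the coupled trajectories from the two extreme states, and let $g(t)=\bbE[\Phi(X_t^+)-\Phi(X_t^-)]$. Then
$g'(t)=\bbE[\cL\Phi(X_t^+)-\cL\Phi(X_t^-)]\leq-\kappa g(t)$.
Since $\Phi$ is strictly increasing, $\bbP(X_t^+\neq X_t^-)=O(e^{-\kappa t})$ as $t\to\infty$. All trajectories agree when the extreme ones do, so the oscillation of $e^{t\cL}f$ is $O(e^{-\kappa t})$ for every $f$. Now take for $f$ any non-constant eigenfunction.
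\end{proof}

For a cube $r=(v,z)$ of a prism $\La$, let
\[
\La_r=\{u\in\La: u\geq r\}.
\]
Up to a vertical translation this is again a prism, with $Y^-$ replaced by $Y^+\setminus(v+\Z_+^2)$. We write $\mu_r$ for its equilibrium measure.

\begin{Lemma}\label{l:mono}
Let $J_t$ be the dynamics in $\La_r$ started from $I_0\cap\La_r$ and driven by the same attempts as $I_t$. Then $I_t\cap\La_r\subset J_t$ for all $t$.
\end{Lemma}

\begin{proof}
Assume the inclusion just before an attempt at $u\in\La_r$. If $I$ gains $u$, then all cubes of $\La_r$ smaller than $u$ are in $I$, hence in $J$, so $u\in J$ after the attempt. If $J$ loses $u$, then no cube larger than $u$ is in $J$. All such cubes lie in $\La_r$, so none is in $I$, and $u\notin I$ after the attempt.
\end{proof}

\subsection{Equilibrium estimates in an octant}
By MacMahon's formula \cite[Section 7.20]{S}, the sum over all plane partitions $\pi$
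\[
Z:=\sum_\pi e^{-\alpha|\pi|}=\prod_{j\geq1}(1-e^{-\alpha j})^{-j}
\]
is finite. Here $|\pi|$ is the number of cubes. Note that the weight of a cube in this sum is $\sqrt q$.

\begin{Lemma}\label{l:eq}
For every configuration $J$ of $\La_r$ and every $c\in\La_r$,
\[
\mu_r(J)\geq q^{|J|}/Z,\qquad \mu_r(c\text{ is present})\leq Ze^{-\alpha|c-r|}.
\]
\end{Lemma}

\begin{proof}
By convexity, each configuration of $\La_r$ is a plane partition with corner at $r$. The normalizing constant of $\mu_r$ therefore lies between $1$ and $Z$, which gives the first bound. A configuration that contains $c$ has at least $|c-r|$ cubes, and $\sum_{|\pi|\geq j}q^{|\pi|}\leq Ze^{-\alpha j}$.
\end{proof}

\section{Proof of Theorem \ref{t:gap}}\label{s:gap}
We use Lemma \ref{l:crit} twice: for the dynamics that resamples whole columns, and for single flips within one column.

\subsection{Column dynamics}
Let $e_1,e_2$ be the unit vectors of $\Z^2$. For a configuration $\ell$ and any $v\in\Z^2$ put
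\[
a_v=\max(\ell_{v+e_1},\ell_{v+e_2}),\qquad b_v=\min(\ell_{v-e_1},\ell_{v-e_2}).
\]
For $v\in D$, the conditional law of $\ell_v$ given the other heights is $\nu_{a_v,b_v}$, where $\nu_{a,b}(z)\propto q^z$ on $\{a,\dots,b\}$. In the \emph{column dynamics}, each height $\ell_v$ with $v\in D$ is resampled from this law at rate $1$. Let $\cG$ be its generator. The chain is irreducible and reversible with respect to $\mu$. Its Dirichlet form is $\sum_{v\in D}\mu[\var_v(f)]$, where $\var_v$ is the variance given all heights but $\ell_v$.

The chain is also monotone. Indeed, $a_v$ and $b_v$ increase with $\ell$, and $\nu_{a,b}$ increases stochastically with $a$ and $b$, so one can use the same clocks and the same quantiles for all trajectories.

\begin{Proposition}\label{p:column}
The spectral gap of $\cG$ is at least $\kappa$.
\end{Proposition}

\begin{proof}
We need two identities. Summing two geometric series gives
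\begin{equation}\label{e:mean}
\sum_{z=a}^b\nu_{a,b}(z)\,q^z
=\frac{q^{2a}-q^{2b+2}}{1-q^2}\cdot\frac{1-q}{q^a-q^{b+1}}
=\frac{q^a+q\cdot q^{b}}{1+q}.
\end{equation}
Next, $a_v$ and $b_{v+e_1+e_2}$ are the maximum and the minimum of the same two heights, so
\begin{equation}\label{e:maxmin}
q^{a_v}+q^{b_{v+e_1+e_2}}=q^{\ell_{v+e_1}}+q^{\ell_{v+e_2}},\qquad v\in\Z^2 .
\end{equation}
For $v=(x,y)$ let $w_v=e^{\alpha(x+y)}$, so that $q\,w_{v+e_1+e_2}=w_v$, and consider the strictly increasing function
\[
\Phi(\ell)=-\sum_{v\in D}w_v\,q^{\ell_v}.
\]
By \eqref{e:mean},
\[
\cG\Phi+\Phi=-\frac1{1+q}\sum_{v\in D}w_v\big(q^{a_v}+q\cdot q^{b_v}\big).
\]
Fix two configurations $\ell\leq\ell'$. Let $\delta_v$, $A_v$, $B_v$ be the amounts by which $q^{\ell_v}$, $q^{a_v}$, $q^{b_v}$ decrease when $\ell$ is replaced by $\ell'$. These are non-negative, finitely supported functions on $\Z^2$, and $\delta$ vanishes outside $D$. Enlarging the range of summation, shifting the index of $B$ and using \eqref{e:maxmin}, we get
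\begin{align*}
\sum_{v\in D}w_v(A_v+qB_v)
&\leq\sum_{v\in\Z^2}w_v(A_v+B_{v+e_1+e_2})\\
&=\sum_{v\in\Z^2}w_v(\delta_{v+e_1}+\delta_{v+e_2})
=2e^{-\alpha}\sum_{v\in D}w_v\delta_v .
\end{align*}
After division by $1+q$ this reads
\[
(\cG\Phi+\Phi)(\ell')-(\cG\Phi+\Phi)(\ell)\leq(1-\kappa)\big(\Phi(\ell')-\Phi(\ell)\big).
\]
Thus $\cG\Phi+\kappa\Phi$ is non-increasing, and Lemma \ref{l:crit} applies.
\end{proof}

\subsection{An estimate for one column}

\begin{Lemma}\label{l:one}
The walk on $\{a,\dots,b\}$ that steps up at rate $p$ and down at rate $1-p$ has spectral gap at least $\kappa$.
\end{Lemma}

\begin{proof}
Assume $a<b$. The walk is monotone and reversible with respect to $\nu_{a,b}$. Let $\cL$ be its generator and $\phi(z)=e^{\alpha z}$. Since
\[
p(e^\alpha-1)+(1-p)(e^{-\alpha}-1)=-\kappa,
\]
the function $\cL\phi+\kappa\phi$ vanishes for $a<z<b$. It is positive at $a$, where the down step is missing, and negative at $b$, where the up step is missing. Hence it is non-increasing, and Lemma \ref{l:crit} applies.
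\end{proof}

\subsection{Conclusion of the proof}
With all other heights frozen, single flips move $\ell_v$ as the walk of Lemma \ref{l:one} on $\{a_v,\dots,b_v\}$. If $\cE_v$ denotes the Dirichlet form of this walk, then $\cE(f)=\sum_{v\in D}\mu[\cE_v(f)]$. By Proposition \ref{p:column} and Lemma \ref{l:one},
\[
\var_\mu(f)\leq\frac1\kappa\sum_{v\in D}\mu[\var_v(f)]
\leq\frac1{\kappa^2}\sum_{v\in D}\mu[\cE_v(f)]=\frac{\cE(f)}{\kappa^2}.
\]
This proves Theorem \ref{t:gap}. \qed

\section{Proof of Theorem \ref{t:mix}}\label{s:mix}
From now on $\La$ is the prism of Section \ref{s:paths}, which we may assume non-empty. We show that after a time $O(M)$ the expected number of cubes is $O(n)$. From a configuration of that size, the gap gives mixing in a further time $O(n)$.

Write $\bbP_I$ for the law of the dynamics started from $I$. By Theorem \ref{t:gap}, for any set $F$ of configurations the function $I\mapsto\bbP_I(I_t\in F)$ has variance at most $e^{-2\kappa^2t}\mu(F)$. Keeping a single term of this variance gives
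\begin{equation}\label{e:L2}
\big|\bbP_I(I_t\in F)-\mu(F)\big|\leq e^{-\kappa^2t}\sqrt{\mu(F)/\mu(I)} .
\end{equation}
The same holds in every $\La_r$. We fix the following constants, which depend only on $\alpha$:
\[
\rho=e^{-\alpha/4},\qquad K=2\sqrt Z,\qquad
L=\frac{2K}{\rho^2(1-\rho)^4},\qquad
T=\frac{2\alpha L+\log Z}{2\kappa^2}.
\]

\subsection{Octants with few cubes}

\begin{Lemma}\label{l:local}
Let $r\leq c$ be cubes of $\La$. If $|I\cap\La_r|\leq L$, then
\[
\bbP_I(c\in I_T)\leq K\rho^{2|c-r|}.
\]
\end{Lemma}

\begin{proof}
Let $m=\mu_r(c\text{ is present})$. Lemma \ref{l:eq} gives $m\leq Z\rho^{4|c-r|}$ and $\mu_r(I\cap\La_r)\geq q^L/Z=e^{-2\kappa^2T}$. By Lemma \ref{l:mono}, and \eqref{e:L2} applied in $\La_r$,
\[
\bbP_I(c\in I_T)\leq\bbP(c\in J_T)\leq m+\sqrt m\leq2\sqrt m\leq K\rho^{2|c-r|}.\qedhere
\]
\end{proof}

\subsection{A recursion for the occupation probabilities}
Define the \emph{depth} of a cube $c\in\La$ by
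\[
d(c)=\max\{|c-r|:\ r\in\La,\ r\leq c\}.
\]
By \eqref{e:size}, $d(c)\leq2n+k\leq3M$.

\begin{Proposition}\label{p:decay}
Let $t_0=\lceil3\alpha M\rceil\,T$. For every initial configuration and every $c\in\La$,
\[
\bbP(c\in I_{t_0})\leq3K\rho^{d(c)}.
\]
\end{Proposition}

\begin{proof}
Let $N_t=\max_{c\in\La}\rho^{-d(c)}\,\bbP(c\in I_t)$. We claim that
\begin{equation}\label{e:rec}
N_{t+T}\leq\tfrac12N_t+K .
\end{equation}
Since $N_0\leq\rho^{-3M}\leq2^{3\alpha M}$, iterating \eqref{e:rec} gives $N_{t_0}\leq1+2K\leq3K$, as required.

To prove \eqref{e:rec}, fix $c$ and write $d=d(c)$. By convexity there are cubes $c=r_0\geq r_1\geq\dots\geq r_d$ in $\La$ with $|c-r_j|=j$. Let $F_j$ be the event $|I_t\cap\La_{r_j}|>L$. Every $u\in\La_{r_j}$ satisfies
$d(u)\geq|u-r_d|=|u-r_j|+d-j$,
so Markov's inequality gives
\begin{equation}\label{e:markov}
\bbP(F_j)\leq\frac{N_t}L\sum_{u\in\La_{r_j}}\rho^{d(u)}
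\leq\frac{N_t\,\rho^{d-j}}{L(1-\rho)^3}.
\end{equation}
Let $\tau$ be the least $j$ for which $F_j$ occurs, with $\tau=d+1$ if there is none. Then
\[
\bbP(c\in I_{t+T}\mid I_t)\leq K\rho^{2(\tau-1)} .
\]
For $\tau\geq1$ this is Lemma \ref{l:local} with $r=r_{\tau-1}$, and for $\tau=0$ the right side exceeds $1$. Taking expectations and using \eqref{e:markov},
\[
\bbP(c\in I_{t+T})\leq K\sum_{j=0}^d\rho^{2j-2}\,\bbP(F_j)+K\rho^{2d}
\leq\rho^d\Big(\frac{KN_t}{L\rho^2(1-\rho)^4}+K\Big).
\]
By the choice of $L$, this is \eqref{e:rec}.
\end{proof}

\subsection{Conclusion of the proof}
By \eqref{e:size} and convexity, $D$ is the disjoint union of at most $n$ diagonal segments $\{v+(i,i):0\leq i\leq i_0\}$. We use this twice. First, the cube $(v+(i,i),z)$ has depth at least $i+z-1$. Proposition \ref{p:decay} therefore gives, for every initial configuration,
\[
\bbE|I_{t_0}|\leq C_1n,\qquad C_1=3K(1-\rho)^{-2}.
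\]
Second, the heights along a segment are non-increasing, so they form a plane partition with one row. The normalizing constant of $\mu$ is thus at most $Z^n$, and $\mu(I)\geq q^{|I|}Z^{-n}$.

With probability at least $11/12$ we have $|I_{t_0}|\leq12C_1n$, and then
\[
\mu(I_{t_0})\geq e^{-C_2n},\qquad C_2=24\alpha C_1+\log Z .
\]
Put $t_1=\kappa^{-2}(C_2n/2+\log12)$. By \eqref{e:L2}, the dynamics started from any such configuration is within $1/12$ of $\mu$ in total variation at time $t_1$. By the Markov property, the law of $I_{t_0+t_1}$ is within $1/6<1/(2e)$ of $\mu$. Hence $\tmix\leq t_0+t_1\leq C(\alpha)M$. \qed

\begin{Remark}\label{r:lower}
The order $M$ is attained when $|h|<n$, the ceiling is maximal and the floor is minimal. Then $\La$ is a box whose extreme corners are at distance $H=n+k-3$. Fix $j=j(\alpha)$ with $Ze^{-\alpha j}\leq1/4$, assume $H>j$, and take a cube $c$ of depth $j$. By Lemma \ref{l:eq}, $c$ is absent with equilibrium probability at least $3/4$. Starting from the full box, $c$ cannot be removed before the clocks along a fixed decreasing lattice path from the top corner to $c$ have rung in order. So $\bbP(c\notin I_t)\leq t/(H-j)$, and $\tmix\geq(H-j)/2$.
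\end{Remark}

\end{document}
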